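\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.75cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}{Remark}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Conformally invariant Hardy--Sobolev--Maz'ya inequality]{The conformally invariant Hardy--Sobolev--Maz'ya inequality on arbitrary domains in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inequality
\[
\int_\Omega|\nabla u|^2-\frac{u^2}{R^2}\,dx\ge S\Big(\int_\Omega u^6dx\Big)^{1/3},\qquad u\in C_c^\infty(\Omega),
\]
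where $\Omega\subset\R^3$, $S$ is the sharp Sobolev constant and $R$ is a conformally covariant function attached to $\Omega$. Benguria, Frank and Loss asked how to formulate it on general domains, and for which domains it holds when $R$ is the harmonic or the hyperbolic radius. We prove that it holds on every open set if $R$ is the hyperbolic radius of a canonical six-dimensional extension of $\Omega$, and that the dimension six cannot be lowered. We also show that, among bounded domains with smooth connected boundary, each of the two proposed radii works only for balls. All three results come from the sign of the Robin function of $-\Delta-R^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the Hardy--Sobolev--Maz'ya inequality
\begin{equation}\label{HSM}
\int_\Omega|\nabla u|^2-\frac{u^2}{R(x)^2}\,dx\ge S\Big(\int_\Omega u^6dx\Big)^{1/3}\quad\text{for all }u\in C_c^\infty(\Omega).
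\end{equation}
Here $\Omega\subsetneq\R^3$ is a nonempty open set, $S=3(\pi/2)^{4/3}$ is the sharp Sobolev constant, and $R$ is a positive function which plays the role of $2d$, where $d(x)=\operatorname{dist}(x,\partial\Omega)$.

Inequalities of this type, with $R=2d$ and some positive constant in place of $S$, were discovered by Maz'ya \cite{Mazya} for half-spaces in any dimension $n\ge3$. They were extended to bounded smooth convex and mean convex domains in \cite{FMT,LLL}. Frank and Loss \cite{FL} treated arbitrary domains, using Davies' mean distance. Their constant depends only on $n$, but it is not the sharp one. For $n\geq4$ the best constant of the half-space is attained and lies below the Sobolev constant \cite{TT}.

Dimension three is different. Call $B\subset\R^3$ a \emph{round ball} if it is an open ball, the exterior of a closed ball, or an open half-space. Put
\[
R_B(x)=\frac{\big|\varrho^2-|x-c|^2\big|}{\varrho}\ \text{ if }\partial B=\partial B_\varrho(c),\qquad R_B(x)=2d(x)\ \text{ if $B$ is a half-space}.
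\]
Benguria, Frank and Loss \cite{BFL} proved \eqref{HSM}, with the full constant $S$, for $\Omega=B$ and $R=R_B$. The three cases are equivalent under M\"obius transformations. In \cite[Section 1]{BFL} they state as an open problem the appropriate formulation for general, not necessarily convex, domains. They suggest two conformally covariant candidates for $R$, and ask for which domains the resulting inequality is true. We recall these candidates, referring to \cite{BF} for background.

For a coercive operator $-\Delta+a$ on a bounded smooth domain $\Omega$, let $G_a$ be the Dirichlet Green's function and let
\[
\phi_a(\xi):=\lim_{x\to\xi}\Big(G_a(x,\xi)-\frac1{4\pi|x-\xi|}\Big)
\]
be the Robin function. The \emph{harmonic radius} is $R^{\rm har}_\Omega:=-1/(4\pi\phi_0)$. For an open set $D\subset\R^m$ with $m\ge3$, the \emph{hyperbolic radius} is $R_D^{\rm hyp}:=v_D^{-2/(m-2)}\in(0,\infty]$, where $v_D$ is the maximal nonnegative solution of the Loewner--Nirenberg equation \cite{LN}
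\begin{equation}\label{LN}
\Delta v=m(m-2)v^{\frac{m+2}{m-2}}\quad\text{in }D.
\end{equation}
On a ball $B\subset\R^3$ both radii equal $R_B$.

We approach the problem through the Robin function. Druet \cite{Druet}, proving conjectures of Brezis \cite{Brezis}, showed that in dimension three a regular potential $a$ leaves the Sobolev constant unchanged exactly when $\phi_a\le0$. Gao \cite{Gao} recently obtained the same criterion for the upper critical Choquard quotient with a small Riesz exponent; see also \cite{VWY}. Our starting point is the idea, central to \cite{Gao}, that a sharp nonlinear inequality in dimension three is decided by the constant term of a linear Green's function. We use it in both directions for the singular potential $a=-R^{-2}$.

The radius that works is a hyperbolic radius, but it has to be computed in a higher dimension. Write $\overline{\R^m}=\R^m\cup\{\infty\}$ and identify $\R^3$ with $\R^3\times\{0\}\subset\R^m$.

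\begin{Def}
A \emph{cap} is a point of $\overline{\R^3}$ or the closure in $\overline{\R^3}$ of a round ball. For a cap $C$, let $C^{(m)}\subset\overline{\R^m}$ be the same point, respectively the closed round ball which meets $\overline{\R^3}$ orthogonally in $C$. We set
\[
\Omega^{(m)}:=\overline{\R^m}\setminus\bigcup\big\{C^{(m)}:C\text{ is a cap},\ C\cap\Omega=\emptyset\big\},\qquad R_{\Omega,m}:=R^{\rm hyp}_{\Omega^{(m)}}\big|_\Omega .
\]
\end{Def}

The set $\Omega^{(m)}$ is open in $\R^m$ and $\Omega^{(m)}\cap\R^3=\Omega$. The function $R_{\Omega,m}$ is conformally covariant and equals $R_B$ on a round ball $B$. For $m=3$ it is $R_\Omega^{\rm hyp}$. Our first result requires no assumption on the boundary.

\begin{Thm}\label{thm-1}
For every nonempty open set $\Omega\subsetneq\R^3$, inequality \eqref{HSM} holds with $R=R_{\Omega,6}$, and the constant $S$ is optimal.
\end{Thm}

By the maximality of $v_{\Omega^{(6)}}$, we have $R_{\Omega,6}\le R_B$ for every round ball $B\supset\Omega$. This gives explicit weights.

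\begin{Cor}\label{cor}
Inequality \eqref{HSM} holds with $R(x)=\inf\{R_B(x):B\supset\Omega\text{ is a round ball}\}$. In particular, if every point of $\partial\Omega$ lies on the boundary of a ball of radius $\varrho$ disjoint from $\Omega$, then \eqref{HSM} holds with $R=2d+d^2/\varrho$.
\end{Cor}

The dimension six in Theorem \ref{thm-1} is the smallest possible.

\begin{Thm}\label{thm-2}
Let $m\in\{3,4,5\}$, $|c|=\frac12$ and $\Omega=B_1(0)\setminus\overline{B_\eps(c)}$. If $\eps>0$ is small enough, then \eqref{HSM} fails for $R=R_{\Omega,m}$.
\end{Thm}

Finally, we return to the two radii proposed in \cite{BFL}.

\begin{Thm}\label{thm-3}
Let $\Omega\subset\R^3$ be a bounded domain with $C^\infty$ boundary, and let $R$ be either $R_\Omega^{\rm har}$ or $R_\Omega^{\rm hyp}$. If \eqref{HSM} holds, then every component of $\partial\Omega$ is a round sphere. In particular, if $\partial\Omega$ is connected, then \eqref{HSM} holds if and only if $\Omega$ is a ball.
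\end{Thm}

\begin{Rem}
\begin{enumerate}
\item Theorem \ref{thm-3} does not decide the domains bounded by two or more round spheres. For $R^{\rm hyp}_\Omega$, some of them are excluded by Theorem \ref{thm-2}. The question in \cite{BFL} is also posed in dimensions $n\ge4$, which we do not treat.
\item For Theorem \ref{thm-1} we construct a supersolution with a pole and no constant term. It is the square root of a harmonic function of four variables; square roots of solutions are a known source of Hardy weights \cite{DFP}. The main new point is that its potential is a supersolution of \eqref{LN} in six variables. This rests on a convexity property, which we prove by a two-point maximum principle in the manner of \cite{Korevaar,ALL}. The final duality step is that of \cite{BFL}.
\item The work closest to Theorem \ref{thm-3} is that of Sun and Wang \cite{SW}. They consider Hardy--Sobolev quotients with a weight singular on the whole boundary, discuss the harmonic radius, and show that negative mean curvature, and in some cases a non-umbilic point with zero mean curvature, lowers the best constant. Correcting a test function to first order at a non-umbilic point is an idea from the boundary Yamabe problem \cite{Marques}.
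\end{enumerate}
\end{Rem}

Section \ref{sec-2} collects known facts and the test function criterion. Theorems \ref{thm-1} and \ref{thm-2} are proved in Sections \ref{sec-3} and \ref{sec-4}. In Section \ref{sec-5} we expand the two radii and the energy near the boundary, and deduce Theorem \ref{thm-3}.

\medskip
\noindent\textbf{Notations.}
\begin{enumerate}
\item We write $Q_V(u)=\int|\nabla u|^2-Vu^2\,dx$. A continuous function $V$ is \emph{admissible} in $\Omega$ if $Q_V(u)\ge S\|u\|_6^2$ for all $u\in C_c^\infty(\Omega)$, and hence for all Lipschitz $u$ with compact support in $\Omega$.
\item We fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.
\item The function $\eta_k(t)$ equals $0$ for $t\le k^{-2}$, equals $1$ for $t\ge k^{-1}$, and is affine in $\log t$ in between. Thus $\int_0^\infty t\,\eta_k'(t)^2dt\to0$ as $k\to\infty$.
\end{enumerate}

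\section{Preliminaries}\label{sec-2}
Let $T$ be a M\"obius transformation with conformal factor $|T'|$. The substitution $u\mapsto|T'|^{1/2}u\circ T$, $V\mapsto|T'|^2V\circ T$ preserves $Q_V(u)$ and $\|u\|_6$. The map $T$ extends to $\overline{\R^m}$, sends $C^{(m)}$ to $T(C)^{(m)}$, and $v\mapsto|T'|^{(m-2)/2}v\circ T$ preserves \eqref{LN}. By this and the Kelvin transform of $G_0$, all the radii above satisfy $R_{T(\Omega)}\circ T=|T'|R_\Omega$ whenever both sides are defined. So \eqref{HSM} is M\"obius invariant for each of them.

An inversion centered at a point of $\Omega$ turns the caps disjoint from $\Omega$ into the closed balls, of radius $\ge0$, contained in a compact subset of $\R^3$. Their centers and radii form a compact set, so the union of their extensions is compact. This shows that $\Omega^{(m)}$ is open.

We use two published results. The first is the sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb}.

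\begin{Thm}\label{HLS}
For every $g\in L^{6/5}(\R^3)$,
\[
\int_{\R^3}\int_{\R^3}\frac{g(x)g(y)}{4\pi|x-y|}\,dxdy\le S^{-1}\|g\|_{6/5}^2 .
\]
\end{Thm}

The second is contained in the boundary expansion of \cite{Mazzeo,ACF}, whose first nonsmooth term for $R^{\rm hyp}_\Omega$ is of order $d^4\log d$.

\begin{Thm}\label{reg}
If $\Omega\subset\R^3$ is a bounded domain with $C^\infty$ boundary, then $R_\Omega^{\rm hyp}\in C^3(\overline\Omega)$ and $R^{\rm hyp}_\Omega=2d+o(d)$ as $d\to0$.
\end{Thm}

We say that $\psi$ has a \emph{normalized pole} at $\xi$ if $|x-\xi|\psi(x)$ is smooth near $\xi$ and equals $1+O(|x-\xi|^2)$. If in addition $\psi$ is locally Lipschitz in $\Omega\setminus\{\xi\}$ and has compact support in $\Omega$, we put
\[
\mathcal E_V(\psi):=\lim_{\delta\to0}\Big(\int_{\Omega\setminus B_\delta(\xi)}|\nabla\psi|^2-V\psi^2\,dx-\frac{4\pi}\delta\Big).
\]
In the regular coercive case, the infimum of $\mathcal E_V$ is $-16\pi^2\phi_{-V}(\xi)$. The next lemma is therefore a form of the implication $(1)\Rightarrow(2)$ in \cite[Theorem 1.1]{Gao}, which goes back to \cite{Schoen,Brezis}. This form does not require a Green's function to exist.

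\begin{Lem}\label{lem-test}
If $V$ is admissible in $\Omega$, then $\mathcal E_V(\psi)\ge0$ for every such $\psi$.
\end{Lem}

\begin{proof}
Let $r=|x-\xi|$ and $\psi=r^{-1}+g$. Fix $\delta$ so small that $|g|\le Cr$ and $|\nabla g|\le C$ on $\overline{B_{2\delta}(\xi)}\subset\Omega$. Set $U_\eps=(\eps^2+r^2)^{-1/2}$ and $u_\eps=\psi+\chi(r/\delta)(U_\eps-r^{-1})$. Outside $B_\delta(\xi)$ we have $u_\eps\to\psi$ in $W^{1,\infty}$. In $B_\delta(\xi)$ we have $u_\eps=U_\eps+g$, $U_\eps\le r^{-1}$, $|\nabla U_\eps|\le r^{-2}$ and
\[
\int_{B_\delta(\xi)}|\nabla U_\eps|^2dx=\frac{3\pi^2}{4\eps}-\frac{4\pi}\delta+o(1).
\]
Dominated convergence gives $Q_V(u_\eps)=\frac{3\pi^2}{4\eps}+\mathcal E_V(\psi)+o(1)$. On the other hand,
\[
\|u_\eps\|_6^6\ge\int_{B_\delta(\xi)}U_\eps^6-6U_\eps^5|g|\,dx\ge\frac{\pi^2}{4\eps^3}-\frac C\eps ,
\]
so that $S\|u_\eps\|_6^2\ge\frac{3\pi^2}{4\eps}-C\eps$. The claim follows as $\eps\to0$.
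\end{proof}

\section{Proof of Theorem \ref{thm-1}}\label{sec-3}
We begin with finitely many balls and a pole at infinity. Write $X=(x,s)\in\R^3\times\R$. Let $K\subset\R^4$ be a nonempty finite union of closed balls with centers $c_i\in\R^3$ and radii $\varrho_i>0$, and let $\mathcal O=\R^4\setminus K$. The set $\mathcal O$ is connected and satisfies the exterior ball condition. Hence there is a unique $h\in C(\R^4)$ with
\[
\Delta h=0\ \text{ in }\mathcal O,\qquad h=0\ \text{ on }K,\qquad h\to1\ \text{ at infinity}.
\]
It is even in $s$, and $0<h<1$ in $\mathcal O$.

Moreover, $h$ is nondecreasing in $|s|$. Indeed, let $t>0$. On the set $\{s>t,\ (x,2t-s)\in\mathcal O\}$, which is contained in $\mathcal O$, the function $h(x,s)-h(x,2t-s)$ is harmonic. It is nonnegative on the boundary and vanishes at infinity, so it is nonnegative.

In $\mathcal O$ we define the smooth quantities
\begin{equation}\label{def-f}
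U:=\frac1h,\qquad b:=\frac{\partial_sU}s,\qquad M:=D^2U-bI,\qquad f:=\frac{|\nabla U|^2-2bU}{U^2}.
\end{equation}
Then $b\le0$, $f\ge0$ and
\begin{equation}\label{eq-U}
\Delta U=2|\nabla U|^2/U .
\end{equation}
On $\{s=0\}$ we have $f=|\nabla_xh|^2/h^2+2\partial_s^2h/h$ and $\Delta_xh=-\partial_s^2h$. Therefore
\begin{equation}\label{sqrt}
-\Delta_x\sqrt{h(x,0)}=\tfrac14f(x,0)\sqrt{h(x,0)} .
\end{equation}
Our aim is a lower bound for $f$.

\begin{Lem}\label{lem-convex}
For all $X,Y\in\mathcal O$,
\begin{equation}\label{support}
U(Y)\ge U(X)+\nabla U(X)\cdot(Y-X)+\tfrac12b(X)|Y-X|^2 .
\end{equation}
In particular, $M\ge0$ in $\mathcal O$.
\end{Lem}

\begin{proof}
Let $\Pi(X)=(x,|X|^2/2)$. This maps $\R^4$ onto the strictly convex set $\mathcal P=\{p=(x,\tau):2\tau\ge|x|^2\}$, and it is a local diffeomorphism where $s\ne0$. The condition $|X-c_i|^2>\varrho_i^2$ is affine in $p=\Pi(X)$, so $\mathcal D:=\Pi(\mathcal O)$ is convex. We identify functions of $p$ with functions of $X$ that are even in $s$. The symbols $\nabla$, $D^2$ and $\Delta$ always refer to $X$.

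It suffices to show that $U$ is a convex function of $p\in\mathcal D$. Indeed, if $s\neq0$, the right side of \eqref{support} is the tangent affine function of $U$ at $\Pi(X)$, evaluated at $\Pi(Y)$. The case $s=0$ follows by continuity.

Suppose that $U$ is not convex. Let $g=(1+|X|^2)^{-1}$, so that $\Delta g=-8g^3<0$. For small $\eps>0$,
\[
\delta:=\sup\Big\{\frac1{t_1U(p_1)+t_2U(p_2)}-(h+\eps g)(t_1p_1+t_2p_2)\Big\}>0,
\]
where $p_1,p_2\in\mathcal D$, $t_1,t_2\ge0$ and $t_1+t_2=1$.

\textbf{Step 1.} We show that the supremum is attained, with $t_1,t_2>0$ and $p_1\ne p_2$. Take a maximizing sequence with $t_1\ge\frac12$. Since $U>1$ and $h\to1$ at infinity, the points $p_0=t_1p_1+t_2p_2$ stay bounded. As $\tau\ge0$ on $\mathcal P$, both $p_1$ and $t_2\tau_2$ stay bounded. Also $t_1U(p_1)+t_2U(p_2)\le2/\delta$ eventually. After passing to a subsequence, $t_1$, $p_0$ and $p_1$ converge, and the limit of $p_1$ lies in $\mathcal D$.

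If $t_2\to0$, then $|t_2x_2|^2\le2t_2^2\tau_2\to0$. In the limit, $p_0$ and $p_1$ have the same $x$ and $\tau_0\ge\tau_1$. Hence $\delta\le h(p_1)-h(p_0)\le0$ by the monotonicity in $|s|$, which is false. So $t_2$ has a positive limit, and a subsequence of $p_2$ converges in $\mathcal D$. The limits of $p_1$ and $p_2$ differ because $\delta>0$.

\textbf{Step 2.} We derive the first order conditions at the maximum. Put $\tilde h=h+\eps g+\delta$ and $\tilde U=1/\tilde h$, and choose $X_i\in\Pi^{-1}(p_i)$ for $i=0,1,2$. The point $p_0$ is interior to $\mathcal P$, so $\tilde U$ is a smooth function of $p$ near it. Let $\alpha$ be its tangent affine function at $p_0$, and set $E=U-\alpha$ and $\tilde E=\tilde U-\alpha$. By the definition of $\delta$, the function
\[
\Theta(Y_1,Y_2,t):=tE(Y_1)+(1-t)E(Y_2)-\tilde E\big(t\Pi(Y_1)+(1-t)\Pi(Y_2)\big)
\]
is nonnegative on $\mathcal O\times\mathcal O\times(0,1)$ and vanishes at $(X_1,X_2,t_1)$. Since $\tilde E$ and its differential vanish at $p_0$, we obtain
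\begin{equation}\label{first}
E(X_i)=0,\qquad\nabla E(X_i)=0\qquad(i=1,2).
\end{equation}

For affine functions $\alpha=\alpha_0+\alpha'\cdot x+\alpha_4\tau$ and $\beta=\beta_0+\beta'\cdot x+\beta_4\tau$, define the number $[\alpha,\beta]=\alpha'\cdot\beta'-\alpha_0\beta_4-\alpha_4\beta_0$. Then
\begin{equation}\label{affine}
\nabla\alpha\cdot\nabla\beta=[\alpha,\beta]+\alpha_4\beta+\beta_4\alpha,\qquad\Delta\alpha=4\alpha_4 .
\end{equation}
We also have $\Delta\tilde U=2|\nabla\tilde U|^2/\tilde U-\tilde U^2\Delta\tilde h$ and $\Delta\tilde h<0$. Together with \eqref{eq-U} and \eqref{first}, this gives
\begin{equation}\label{laplace}
\Delta E(X_i)=\frac{2[\alpha,\alpha]}{\alpha(p_i)}\quad(i=1,2),\qquad\Delta\tilde E(X_0)>\frac{2[\alpha,\alpha]}{\alpha(p_0)} .
\end{equation}

\textbf{Step 3.} We contradict \eqref{laplace} by a second variation. The affine functions vanishing on the line through $p_1$ and $p_2$ form a three-dimensional space. On this space $[\beta,\beta]=|\nabla\beta(X_0)|^2$ is positive definite, because $d\Pi(X_0)$ is invertible. Let $\beta^1,\beta^2,\beta^3$ be an orthonormal basis. By \eqref{affine}, for each $i=0,1,2$ the vectors $e_j^i:=\nabla\beta^j(X_i)$, $j=1,2,3$, are orthonormal. Complete them by $e_4^i$ to an orthonormal basis of $\R^4$.

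Using $\beta^j(p_i)=0$, we find
\[
d\Pi(X_i)e_j^i=\big((\beta^j)',-\beta_0^j\big)+\beta_4^j\,p_i\qquad(j=1,2,3).
\]
The vector $d\Pi(X_i)e_4^i$ is annihilated by the linear parts of all $\beta^j$, so it is a multiple of $p_1-p_2$. Thus, for each $j\le4$, the class of $d\Pi(X_i)e_j^i$ modulo $\R(p_1-p_2)$ does not depend on $i$.

Let $\mu_i=\alpha(p_i)/\alpha(p_0)$, so that $t_1\mu_1+t_2\mu_2=1$. There are then $\theta_j\in\R$ with
\[
\sum_{i=1}^2t_i\mu_i\,d\Pi(X_i)e_j^i+\theta_j(p_1-p_2)=d\Pi(X_0)e_j^0 .
\]
The second derivative of $\Theta$ in the direction $(\mu_1e_j^1,\mu_2e_j^2,\theta_j)$ is nonnegative. In view of \eqref{first}, this reads
\[
D^2\tilde E(X_0)(e_j^0,e_j^0)\le\sum_{i=1}^2t_i\mu_i^2D^2E(X_i)(e_j^i,e_j^i).
\]
Summing over $j$ yields
\[
\Delta\tilde E(X_0)\le\sum_{i=1}^2t_i\mu_i^2\,\frac{2[\alpha,\alpha]}{\alpha(p_i)}=\frac{2[\alpha,\alpha]}{\alpha(p_0)},
\]
contrary to \eqref{laplace}.
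\end{proof}

The next lemma is where the dimension six appears.

\begin{Lem}\label{lem-f}
We have $f(X)\to\infty$ as $X\to\partial\mathcal O$, and
\begin{equation}\label{six}
\Delta f+\frac2s\partial_sf=\frac{2|M|^2}{U^2}-2f^2\le6f^2\quad\text{in }\mathcal O .
\end{equation}
\end{Lem}

\begin{proof}
Since $b\le0$, we have $|\nabla U|\le\sqrt f\,U$ and $|b|\le fU/2$. So \eqref{support} gives
\[
U(Y)\ge U(X)\Big(1-\sqrt{f(X)}\,|Y-X|-\tfrac14f(X)|Y-X|^2\Big).
\]
Suppose that $X_k\to X_*\in\partial\mathcal O$ and $f(X_k)\le L^2$. Fix $Y\in\mathcal O$ with $L|Y-X_*|<\frac12$. Then $U(Y)\ge\frac7{16}U(X_k)$ for large $k$. This is impossible, since $U(X_k)\to\infty$.

By continuity, it is enough to prove \eqref{six} for $s\ne0$. Let $e$ be the unit vector in the $s$ direction, $N=U^2f$ and $\mathbf w=\nabla U-s^{-1}Ue$. From \eqref{def-f} and \eqref{eq-U} we obtain
\begin{gather*}
\tr M=2fU,\qquad\nabla b=s^{-1}Me,\qquad\nabla N=2M\mathbf w,\\
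\dv M=\nabla\tr M+3\nabla b,\qquad D\mathbf w=M+bI-s^{-1}e\otimes\mathbf w .
\end{gather*}
In particular, $\nabla b\cdot\mathbf w=s^{-1}Me\cdot\mathbf w=\partial_sN/(2s)$. Taking the divergence of $\nabla N=2M\mathbf w$, we get
\[
\Delta N-\frac2s\partial_sN=2|M|^2+2\mathbf w\cdot\nabla\tr M+2b\tr M .
\]
Since $\Delta(U^2)=6|\nabla U|^2$, the left side equals
\[
U^2\Delta f+4U\nabla U\cdot\nabla f+6f|\nabla U|^2-\frac2sU^2\partial_sf-4bfU .
\]
The right side equals
\[
2|M|^2+4U\nabla U\cdot\nabla f-\frac4sU^2\partial_sf+4f|\nabla U|^2 .
\]
Hence $U^2(\Delta f+\frac2s\partial_sf)=2|M|^2-2fN$, which is the identity in \eqref{six}. Finally, $M\ge0$ implies $|M|^2\le(\tr M)^2=4f^2U^2$.
\end{proof}

\begin{Prop}\label{prop-barrier}
Let $V=R_{\Omega,6}^{-2}$, let $\omega\Subset\Omega$ be open and let $\xi\in\omega$. There is a function $F$, smooth on $\overline\omega\setminus\{\xi\}$ and with a normalized pole at $\xi$, such that
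\[
0<F<\frac1{|x-\xi|}\quad\text{and}\quad-\Delta F\ge VF\qquad\text{on }\overline\omega\setminus\{\xi\}.
\]
\end{Prop}

\begin{proof}
We may take $\xi=0$. Let $\iota(X)=X/|X|^2$ and $v=v_{\Omega^{(6)}}$, so that $V=v|_\Omega$. The set $K_6=\iota(\overline{\R^6}\setminus\Omega^{(6)})$ is a compact union of closed balls and points centered on $\R^3$. It is disjoint from the closed set $\iota(\overline\omega\setminus\{0\})$. Enlarging the radii slightly, we can cover $K_6$ by finitely many open balls, with centers $c_i\in\R^3$ and radii $\varrho_i>0$, whose closures still avoid that set. Define $\mathcal O$, $h$ and $f$ with these centers and radii.

Let $\mathcal O_6=\{(x,y)\in\R^3\times\R^3:(x,|y|)\in\mathcal O\}$ and $\hat f(x,y)=f(x,|y|)$. As $f$ is smooth and even in $s$, the function $\hat f$ is of class $C^2$. By Lemma \ref{lem-f}, $\Delta\hat f\le6\hat f^2$ in $\mathcal O_6$ and $\hat f\to\infty$ at $\partial\mathcal O_6$.

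The function $v^*(X)=4|X|^{-4}v(\iota X)$ is smooth on $\overline{\mathcal O_6}$ and vanishes at infinity. By \eqref{LN} with $m=6$, it satisfies $\Delta v^*=6(v^*)^2$. If $v^*-\hat f$ were positive somewhere, it would have a positive maximum in $\mathcal O_6$. At that point, since $\hat f\ge0$,
\[
0\ge\Delta(v^*-\hat f)\ge6\big((v^*)^2-\hat f^2\big)>0 .
\]
Therefore $\hat f\ge v^*$.

Now put $F(x)=|x|^{-1}\sqrt{h(\iota x,0)}$. By \eqref{sqrt} and the Kelvin transform,
\[
-\Delta F=\tfrac14|x|^{-4}f(\iota x,0)F\ge\tfrac14|x|^{-4}v^*(\iota x)F=VF .
\]
The four-dimensional Kelvin transform $h^*$ of $1-h$ extends harmonically across the origin. So $|x|F=\sqrt{1-|x|^2h^*(x,0)}$ near $0$, and the pole is normalized.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Let $V=R_{\Omega,6}^{-2}$ and $u\in C_c^\infty(\Omega)$. Choose a smooth open set $\omega\Subset\Omega$ containing the support of $u$. If $F$ is as in Proposition \ref{prop-barrier}, then
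\[
Q_V(\varphi)\ge\int F^2|\nabla(\varphi/F)|^2dx\ge0\quad\text{for }\varphi\in C_c^\infty(\omega\setminus\{\xi\}).
\]
These functions are dense in $H_0^1(\omega)$. Hence $Q_{\theta V}$ is coercive on $H_0^1(\omega)$ for $0<\theta<1$.

Let $w\in C^2(\overline\omega)$ solve $-\Delta w-\theta Vw=|u|^5$ in $\omega$, with $w=0$ on $\partial\omega$. By coercivity $w\ge0$, so its outer normal derivative is nonpositive. For any $\xi\in\omega$, Green's formula with the corresponding $F$ gives
\[
\int_\omega F|u|^5dx=4\pi w(\xi)+\int_{\omega\setminus\{\xi\}}w(-\Delta F-\theta VF)\,dx-\int_{\partial\omega}F\partial_\nu w\ge4\pi w(\xi).
\]
Thus $w$ is bounded by the Newtonian potential of $|u|^5$. The Cauchy--Schwarz inequality for $Q_{\theta V}$, applied to $w$ and $|u|$, and Theorem \ref{HLS} now yield
\[
\|u\|_6^{12}\le Q_{\theta V}(u)\int_\omega|u|^5w\,dx\le S^{-1}Q_{\theta V}(u)\|u\|_6^{10}.
\]
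Letting $\theta\to1$ proves \eqref{HSM}. The constant is optimal because $V\ge0$ and the Sobolev constant of every open set equals $S$.
\end{proof}

\section{Proof of Theorem \ref{thm-2}}\label{sec-4}
Let $V=R_{\Omega,m}^{-2}$ and $\theta=(m-2)/4\in(0,1)$. The set $\Omega^{(m)}$ is the unit ball of $\R^m$ with the closed ball of center $c$ and radius $\eps$ removed. On it we put
\[
V_1=\frac1{(1-|X|^2)^2},\qquad V_2=\frac{\eps^2}{(|X-c|^2-\eps^2)^2},\qquad v=v_{\Omega^{(m)}} .
\]
Note that $v=V^\theta$ on $\Omega$, and that $V_1^\theta$ and $V_2^\theta$ solve \eqref{LN}.

\textbf{Step 1.} We find the limit of $v$ at the scale $\sqrt\eps$. We have
\begin{equation}\label{squeeze}
\max(V_1^\theta,V_2^\theta)\le v\le V_1^\theta+V_2^\theta .
\end{equation}
The first inequality is the maximality of $v$. For the second, a sum of solutions is a supersolution, and we compare $v$ with the corresponding sums on slightly smaller domains.

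So $v(c+\sqrt\eps\,Y)$ is locally bounded in $\R^m\setminus\{0\}$, and its Laplacian is locally $O(\eps)$. Let $v_*$ be any subsequential limit as $\eps\to0$, and let $\beta=V_1(c)$. Then $v_*$ is harmonic, and by \eqref{squeeze}
\[
0\le\beta^\theta+|Y|^{2-m}-v_*\le\min(\beta^\theta,|Y|^{2-m}).
\]
The middle term is harmonic, has a removable singularity and vanishes at infinity, so it is zero. Hence, for $y\in\R^3\setminus\{0\}$,
\begin{equation}\label{limit}
(V_1+V_2-V)(c+\sqrt\eps\,y)\to\beta+|y|^{-4}-\big(\beta^\theta+|y|^{-4\theta}\big)^{1/\theta}<0 ,
\end{equation}
where the strict inequality holds because $\theta<1$.

\textbf{Step 2.} We apply Lemma \ref{lem-test}. Let $\psi=F_1F_2$, with
\[
F_1=\frac{\sqrt{1-|x|^2}}{|x|},\qquad F_2=\Big(1-\frac{\eps^2\chi(8|x-c|)}{|x-c|^2}\Big)^{1/2}.
\]
This function has a normalized pole at $0$. We have $-\Delta F_1=V_1F_1$ for $x\neq0$, and $-\Delta F_2=V_2F_2$ in $\Omega\cap B_{1/8}(c)$. It follows that
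\[
-\psi\Delta\psi\le(V_1+V_2)\psi^2+C\eps^2|x-c|^{-3}\quad\text{in }\Omega\setminus\{0\}.
\]
An integration by parts gives
\[
\mathcal E_V(\eta_k(d)\psi)=\int_\Omega\psi^2\eta_k'(d)^2+\eta_k(d)^2\psi(-\Delta\psi-V\psi)\,dx .
\]
For fixed $\eps$ we have $\psi^2=O(d)$ near $\partial\Omega$, so the first term tends to zero as $k\to\infty$. By \eqref{squeeze}, $V_1+V_2-V\le\min(V_1,V_2)$. If $V$ were admissible, Lemma \ref{lem-test} and Fatou's lemma would therefore give
\begin{equation}\label{shell}
0\le\int_\Omega(V_1+V_2-V)\psi^2dx+C\eps^2|\log\eps| .
\end{equation}

The part of this integral outside $B_{1/8}(c)$ is at most $C\eps^2$. In $B_{1/8}(c)$ we substitute $x=c+\sqrt\eps\,y$. There the integrand is at most $C\min(1,|y|^{-4})$, and $\psi^2\to F_1(c)^2>0$ for $y\ne0$. By \eqref{limit} and Fatou's lemma, the integral in \eqref{shell} is at most $-c_0\eps^{3/2}$ for some $c_0>0$ and all small $\eps$. This contradicts \eqref{shell}. \qed

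\section{Asymptotic behavior near the boundary}\label{sec-5}
Let $\Omega$ be bounded and smooth. Denote by $\kappa_1,\kappa_2$ the principal curvatures of $\partial\Omega$, taken positive for a ball, and put
\[
\kappa=\tfrac12(\kappa_1+\kappa_2),\qquad\sigma=\tfrac12(\kappa_1-\kappa_2).
\]
Near the boundary these are evaluated at the nearest boundary point, so that
\begin{equation}\label{Delta-d}
-\Delta d=2\kappa+2(\kappa^2+\sigma^2)d+O(d^2).
\end{equation}
We write $y=(y',z)\in\R^2\times\R$, $\rho=|y'|$, $q=y_1^2-y_2^2$ and $e_3=(0,0,1)$.

\begin{Lem}\label{lem-expansion}
Uniformly as $d\to0$,
\[
R^{\rm hyp}_\Omega=2d-\kappa d^2-\tfrac43\sigma^2d^3+o(d^3),\qquad R_\Omega^{\rm har}=2d-\kappa d^2-\tfrac54\sigma^2d^3+o(d^3).
\]
\end{Lem}

\begin{proof}
For $R=R_\Omega^{\rm hyp}$, equation \eqref{LN} reads $|\nabla R|^2-\frac23R\Delta R=4$. By Theorem \ref{reg} we may insert $R=2d+R_2d^2+R_3d^3+o(d^3)$ and compare coefficients, using \eqref{Delta-d}. The terms of order $d$ give $R_2=-\kappa$, and those of order $d^2$ give $R_3=-\frac43\sigma^2$.

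For the harmonic radius, take any sequence of points $\xi$ with $\eps=d(\xi)\to0$. Move the nearest boundary point to the origin, so that $\xi=\eps e_3$ and the principal directions are the coordinate axes. For a small fixed $\delta$, the set $D_\eps=\eps^{-1}(\Omega\cap B_\delta(0))$ is the part of $B_{\delta/\eps}(0)$ above a graph
\[
z=\eps\varphi_2(y')+\eps^2\varphi_3(y')+O(\eps^3\rho^4),\qquad\varphi_2=\tfrac12(\kappa\rho^2+\sigma q).
\]
Here $\varphi_3$ is a cubic form, and $|z|\le\rho/2$ on the graph. Passing to a subsequence, we may assume that the coefficients of $\varphi_2$ and $\varphi_3$ converge.

Let $\bar r=|y+e_3|$, $\zeta=z+1$ and
\[
N=\frac1{|y-e_3|}-\frac1{\bar r},\qquad Z=\kappa\Big(\frac1{\bar r}-\frac\zeta{\bar r^3}\Big)+\sigma(1-\partial_z)\frac q{\bar r(\bar r+\zeta)^2}.
\]
The function $q/(\bar r+\zeta)^2$ is the real part of the square of the stereographic coordinate $(y_1+iy_2)/(\bar r+\zeta)$. So it is harmonic, and so is its Kelvin transform about $-e_3$. Hence $Z$ is harmonic off the half-line $\{y'=0,\ \zeta\le0\}$, and $|\nabla^jZ|\le C(1+|y|)^{-1-j}$ for $z\ge-\rho/2$ and $j\le2$. On $\{z=0\}$, with $s=\sqrt{1+\rho^2}$, we compute
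\[
\partial_zN=\frac2{s^3},\qquad Z=\frac{2\varphi_2}{s^3},\qquad-\partial_zZ=\kappa\Big(\frac2{s^3}-\frac3{s^5}\Big)+\sigma q\Big(\frac{2s+1}{s^3(s+1)^2}+\frac3{s^5}\Big).
\]

The function $E_\eps(y)=\eps^{-2}\big(N-\eps Z-4\pi\eps G_0(\eps y,\xi)\big)$ is harmonic in $D_\eps$, and
\[
E_\eps(e_3)=\eps^{-2}\Big(\frac\eps{R_\Omega^{\rm har}(\xi)}-\frac12-\frac{\kappa\eps}4\Big).
\]
On the spherical part of $\partial D_\eps$ it is uniformly bounded, by the standard estimate $G_0(x,\xi)\le Cd(\xi)|x-\xi|^{-2}$. Note that $N$ is odd in $z$ and that $\partial_z^3N=O(s^{-5})$ for $|z|\le\rho/2$. Taylor's formula in $z$ therefore shows that, on the graph,
\[
E_\eps=e(y')+O(\eps s),\qquad e:=\frac{2\varphi_3}{s^3}-\varphi_2\,\partial_zZ(y',0).
\]
The function $e$ is bounded, so $E_\eps$ is uniformly bounded in $D_\eps$. By interior estimates and exterior ball barriers, $E_\eps$ converges to the bounded harmonic function in $\{z>0\}$ whose boundary values are the limit of $e$.

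The Poisson kernel at $e_3$ is $(2\pi s^3)^{-1}$, and the mean of $q^2$ on circles is $\rho^4/2$. Hence, up to an error $o(1)$,
\begin{align*}
E_\eps(e_3)&=\frac{\kappa^2}2\int_1^\infty(s^2-1)\Big(\frac2{s^3}-\frac3{s^5}\Big)\frac{ds}{s^2}+\frac{\sigma^2}4\int_1^\infty(s^2-1)^2\Big(\frac{2s+1}{s^3(s+1)^2}+\frac3{s^5}\Big)\frac{ds}{s^2}\\
&=\frac{\kappa^2}8+\frac{5\sigma^2}{16}.
\end{align*}
Taking reciprocals gives the expansion of $R^{\rm har}_\Omega$.
\end{proof}

\begin{Prop}\label{prop-log}
Suppose that $0\in\partial\Omega$ and that $\kappa_1=1$, $\kappa_2=-1$ at $0$. Then
\[
V=\frac1{4d^2}+\frac\kappa{4d}+\frac3{10}
\]
is not admissible in $\Omega\cap\mathcal N$, for any small neighborhood $\mathcal N$ of $0$.
\end{Prop}

\begin{proof}
\textbf{Step 1.} We write the energy in normal coordinates. After a rotation, $\Omega$ lies near $0$ above the graph of $\varphi=\frac12Ay'\cdot y'+O(\rho^3)$, where $A=\operatorname{diag}(1,-1)$. Let $\nu$ be the inner normal and $\Phi(y)=(y',\varphi(y'))+z\nu(y')$, so that $d\circ\Phi=z$. For $u=\sqrt d\,v$ we have
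\begin{equation}\label{ground}
|\nabla u|^2-Vu^2=d|\nabla v|^2+Wv^2+\tfrac12\dv(v^2\nabla d),\qquad W=\frac1{4d}-dV-\frac12\Delta d .
\end{equation}

The pulled back metric is $dz^2$ plus the tangential part $g_1-2zg_2+z^2g_3$, where $g_1,g_2,g_3$ are the three fundamental forms of $\partial\Omega$. Let $\gamma$ be the inverse of the tangential part, and let $J$ be the volume density. With $r=|y|$,
\begin{equation}\label{metric}
\begin{aligned}
\gamma&=I+2zA+3z^2I-Ay'\otimes Ay'+z\ell_1(y')+O(r^3),\\
J&=1+\tfrac12\rho^2-z^2+z\ell_2(y')+O(r^3),\\
W&=\tfrac7{10}z+\ell_3(y')+O(r^2),
\end{aligned}
\end{equation}
where the $\ell_i$ are linear in $y'$. The last line follows from \eqref{Delta-d}.

We now dilate by $\eps^{-1}$. This replaces $\Phi$ by $\Phi_\eps=\eps^{-1}\Phi(\eps\,\cdot)$ and $V$ by $V_\eps=\eps^2V(\eps\,\cdot)$. The first two terms on the right of \eqref{ground} give the density
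\[
D_\eps[v]=\Big(z(\partial_zv)^2+z\,\gamma(\eps y)\nabla'v\cdot\nabla'v+\eps W(\eps y)v^2\Big)J(\eps y).
\]

\textbf{Step 2.} We define the test function. Let
\[
v_0=\frac2{|y-e_3||y+e_3|},\qquad F_0=\sqrt z\,v_0,\qquad v_1=\frac{q\,(r+z)}{r^4}.
\]
Up to a factor, $F_0$ is the Green's function of $-\Delta-\frac1{4z^2}$ in the half-space \cite{BFL}. Since $F_0^2=|y-e_3|^{-2}-|y+e_3|^{-2}$, its pole at $e_3$ is normalized. For a small fixed $\delta$, put
\[
v=\chi(\eps r/\delta)\big(v_0+\eps(1-\chi(r/2))v_1\big),\qquad\psi=\vartheta F_0+(1-\vartheta)\,(\sqrt z\,v)\circ\Phi_\eps^{-1},
\]
where $\vartheta(x)=\chi(8|x-e_3|)$. With $d$ the distance to the boundary of the dilated domain, let
\[
I(\eps)=\lim_{k\to\infty}\mathcal E_{V_\eps}(\eta_k(d)\psi).
\]
By Lemma \ref{lem-test}, it suffices to show that $I(\eps)<0$ for small $\eps$.

Let $\mathcal B=B_{1/2}(e_3)$. We apply \eqref{ground} outside $\Phi_\eps(\mathcal B)$ and use $\int t\eta_k'^2dt\to0$. This shows that the limit exists and that
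\[
I(\eps)=I_1(\eps)+\int_{\{r>4,\ z>0\}}D_\eps[v]\,dy .
\]
Here $I_1$ is the sum of the renormalized integral over $\Phi_\eps(\mathcal B)$, the flux of the divergence term through $\Phi_\eps(\partial\mathcal B)$, and the integral of $D_\eps[v]$ over $\{r<4,\ z>0\}\setminus\mathcal B$.

Since $\psi$ does not depend on $\eps$ near the pole, $I_1$ is smooth up to $\eps=0$. On bounded sets,
\[
\Phi_\eps(y)=y+\eps\big(-zAy',\tfrac12q\big)+O(\eps^2),\qquad\eps\kappa(\eps y')=O(\eps^2).
\]
Hence every term of order $\eps$ in the integrands changes sign when $y_1$ and $y_2$ are exchanged, and $I_1(\eps)=I_1(0)+O(\eps^2)$. Moreover,
\begin{equation}\label{zero}
I_1(0)+\int_{\{r>4,\ z>0\}}z|\nabla v_0|^2dy=0 .
\end{equation}
This follows by integration by parts from $\dv(z\nabla v_0)=0$. The boundary terms at $z=0$ and at infinity vanish, and the normalized pole contributes no constant.

\textbf{Step 3.} We compute the logarithmic term. Let $a=r^{-2}$ and $b=v_1/2$. For $r>4$ we have $v_0=2a+O(r^{-4})$ and $\nabla v_0=2\nabla a+O(r^{-5})$. By \eqref{metric}, for $4<r<\delta/\eps$,
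\[
D_\eps[v]=z|\nabla v_0|^2+\eps D'+\eps^2D''+4\eps^2z\,P+O(\eps^2r^{-5}+\eps^3r^{-2}).
\]
The term $D'$ is odd under the exchange of $y_1$ and $y_2$, the term $D''$ is odd in $y'$, and $P=P_1+P_2+P_3+\frac7{10}a^2$ is homogeneous of degree $-4$, with
\begin{gather*}
P_1=(\tfrac12\rho^2-z^2)|\nabla a|^2+3z^2|\nabla'a|^2-(Ay'\cdot\nabla'a)^2,\\
P_2=4zA\nabla'a\cdot\nabla'b,\qquad P_3=|\nabla b|^2 .
\end{gather*}
For $r>\delta/\eps$, both $D_\eps[v]$ and $z|\nabla v_0|^2$ are $O(r^{-5})$, and they contribute $O(\eps^2)$. Let $\langle\cdot\rangle$ be the mean on the upper unit hemisphere with respect to the probability density $z/\pi$. Using \eqref{zero}, we arrive at
\[
I(\eps)=4\pi\langle P\rangle\,\eps^2\log\frac1\eps+O(\eps^2).
\]

On the unit sphere,
\begin{align*}
P_1&=2\rho^2-4z^2+12z^2\rho^2-4q^2,\\
P_2&=-8z(1+z)\rho^2+4z(3+4z)q^2,\\
P_3&=(1+z)^2\rho^2-\tfrac12(1+5z+4z^2)q^2 .
\end{align*}
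The required moments are
\[
\langle\rho^2\rangle=\langle z^2\rangle=\tfrac12,\quad\langle z\rho^2\rangle=\tfrac4{15},\quad\langle z^2\rho^2\rangle=\langle q^2\rangle=\tfrac16,\quad\langle zq^2\rangle=\tfrac8{105},\quad\langle z^2q^2\rangle=\tfrac1{24}.
\]
Therefore
\[
\langle P\rangle=\frac13-\frac{66}{35}+\frac{59}{70}+\frac7{10}=-\frac1{105},
\]
and $I(\eps)<0$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Assume that \eqref{HSM} holds and that $\kappa_1\ne\kappa_2$ at some $p\in\partial\Omega$. The sphere or plane tangent to $\partial\Omega$ at $p$ with curvature $\kappa(p)$ crosses $\partial\Omega$, so it contains a point outside $\overline\Omega$. The inversion centered at this point maps that sphere or plane to a plane, and maps $\Omega$ to a bounded smooth domain. It changes the principal curvatures of all surfaces tangent at $p$ by one and the same affine map. So, after a further similarity, we may assume by M\"obius invariance that $p=0$, $\kappa_1(0)=1$ and $\kappa_2(0)=-1$.

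By Lemma \ref{lem-expansion}, both radii satisfy
\[
R^{-2}\ge\frac1{4d^2}+\frac\kappa{4d}+\frac5{16}+o(1)\quad\text{as }x\to0 .
\]
Since $\frac5{16}>\frac3{10}$, the potential of Proposition \ref{prop-log} is admissible near $0$, which is a contradiction. Thus every point of $\partial\Omega$ is umbilic, and each component of this compact surface is a round sphere. If $\partial\Omega$ is connected, then $\Omega$ is a ball. Conversely, on a ball both radii equal $R_B$, and \eqref{HSM} holds by \cite{BFL} or by Theorem \ref{thm-1}.
\end{proof}

\end{document}
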